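\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\rep}{\operatorname{rep}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Q}{\mathcal Q}
\newcommand{\p}{\mathcal P}
\newcommand{\hive}{\mathcal H}
\newcommand{\ul}{{\underline{\lambda}}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}

\begin{document}

\title[Staircases, hives, and quiver moment cones]{Staircase partitions and a short proof of the hive theorem for quiver multiplicities and moment cones}
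\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G20, 05E05, 14L24}
\keywords{Hive polytopes, Littlewood-Richardson coefficients, moment cones, quivers, skew Schur functions, strongly polynomial time}

\begin{abstract}
Let $\Q$ be a bipartite quiver having $n$ arrows from each source to each sink, and let $K^\beta_\ul$ count the copies of the irreducible $\GL(\beta)$-module of highest weight $\ul$ in the coordinate ring of $\rep(\Q,\beta)$. Chindris, Collins, and Kline proved that $K^\beta_\ul$ counts the lattice points of a polytope made of two glued hives, and that its positivity, as well as membership in the moment cone, can be decided in strongly polynomial time.

We give a short proof of their theorem which uses no quiver invariant theory. The idea is to place the $n$ partitions produced by Cauchy's formula in the $n$ corners of one staircase. This turns $K^\beta_\ul$ into the inner product of two skew Schur functions. It also shows that $K^\beta_\ul$ is a single Littlewood-Richardson coefficient.
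\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Knutson and Tao \cite{KT} showed that Littlewood-Richardson coefficients count integral hives and have the saturation property. Together with Tardos' algorithm \cite{Tar}, these two facts give an efficient test for the positivity of such a coefficient, as observed by De Loera and McAllister \cite{DM} and by Mulmuley, Narayanan, and Sohoni \cite{MNS}. Chindris, Collins, and Kline \cite{CCK} extended this picture to a family of quivers. Our aim is to show that their extension follows from the classical case by a short computation with Schur functions.

Fix positive integers $m,\ell,n$. The \emph{$n$-complete bipartite quiver} $\Q$ has sources $x_1,\dots,x_m$, sinks $y_1,\dots,y_\ell$, and $n$ arrows from each $x_i$ to each $y_j$. We write $\Q_0$ and $\Q_1$ for its sets of vertices and arrows, and $ta$ and $ha$ for the tail and head of an arrow $a$. Given $\beta\in\ZZ_{>0}^{\Q_0}$, the group $\GL(\beta)=\prod_{x\in \Q_0}\GL(\beta(x))$ acts on
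\[
\rep(\Q,\beta)=\prod_{a\in\Q_1}\CC^{\beta(ha)\times\beta(ta)}
\qquad\text{by}\qquad (g\cdot W)(a)=g(ha)\,W(a)\,g(ta)^{-1}.
\]
We consider tuples $\ul=(\lambda(x_1),\dots,\lambda(x_m),-\lambda(y_1),\dots,-\lambda(y_\ell))$, where $\lambda(x)$ is a weakly decreasing sequence of $\beta(x)$ numbers, and the minus sign means negating and reversing a sequence. For integral $\ul$, let $K^\beta_\ul$ be the multiplicity in $\CC[\rep(\Q,\beta)]$ of the irreducible $\GL(\beta)$-module with highest weight $\ul$. The \emph{moment cone} $\Delta(\Q,\beta)$ consists of the real tuples $\ul$ for which there is a $W\in\rep(\Q,\beta)$ such that, for all $i$ and $j$,
\begin{equation}\label{eq:moment}
\sum_{ta=x_i}W(a)^*W(a)\ \text{ has spectrum }\lambda(x_i),\qquad
\sum_{ha=y_j}W(a)W(a)^*\ \text{ has spectrum }\lambda(y_j).
\end{equation}

Write $|\lambda|$ for the sum of the entries of a sequence $\lambda$. We call $\ul$ \emph{admissible} if all $\lambda(x_i)$ and $\lambda(y_j)$ have non-negative rational entries and $\sum_i|\lambda(x_i)|=\sum_j|\lambda(y_j)|$. Every rational point of $\Delta(\Q,\beta)$ is admissible, since the matrices in \eqref{eq:moment} are positive semi-definite and the two families have the same total trace.

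\subsection{Our results}
We give a new proof of the main theorem of \cite{CCK}.

\begin{theorem}[Chindris-Collins-Kline]\label{thm:main}
Let $\Q$ be an $n$-complete bipartite quiver, $\beta\in\ZZ_{>0}^{\Q_0}$, and $\ul$ an integral admissible tuple.
\begin{enumerate}[\normalfont(1)]
\item There is an explicit polytope $\p_\ul$, formed by gluing two Knutson-Tao hive polytopes along a side, which has exactly $K^\beta_\ul$ lattice points.
\item Whether $K^\beta_\ul>0$ can be decided in strongly polynomial time. The same is true of membership of a rational tuple in $\Delta(\Q,\beta)$.
\end{enumerate}
\end{theorem}

Throughout the paper, for admissible $\ul$ we set
\[
d=\sum_{i=1}^m\beta(x_i),\qquad e=\sum_{j=1}^\ell\beta(y_j),\qquad f=\sum_{i=1}^m|\lambda(x_i)|=\sum_{j=1}^\ell|\lambda(y_j)|,
\]
and we let $\rho$ be the \emph{staircase} with $nd$ entries
\[
\rho=\bigl(\underbrace{(n-1)f,\dots,(n-1)f}_{d},\ \dots,\ \underbrace{f,\dots,f}_{d},\ \underbrace{0,\dots,0}_{d}\bigr).
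\]
The proof rests on the following identity, in which $s_\lambda$ is a Schur function and $\langle\cdot,\cdot\rangle$ is the Hall inner product.

\begin{theorem}[Staircase formula]\label{thm:stair}
For every integral admissible $\ul$,
\[
K^\beta_\ul=\bigl\langle\, s_\rho\, s_{\lambda(x_1)}\cdots s_{\lambda(x_m)},\ s_\rho\, s_{\lambda(y_1)}\cdots s_{\lambda(y_\ell)}\,\bigr\rangle .
\]
\end{theorem}

Each of the two products is a skew Schur function, and these give the two hives (Proposition \ref{prop:count}). Moving one factor across the inner product gives a single Littlewood-Richardson coefficient (Proposition \ref{prop:single}), so $K^\beta_\ul$ inherits saturation from \cite{KT}.

The proof in \cite{CCK} attaches flags to $\Q$, embeds the resulting quiver in an auxiliary one by means of an exceptional sequence and the Embedding Theorem of \cite{DW2}, and computes semi-invariants there. It then invokes the Derksen-Weyman Saturation Theorem \cite{DW1} and King's criterion \cite{King}. Vergne and Walter \cite{VW} later found a shorter route to part (2), valid for all acyclic quivers. Their polytope is built from a number of hives that grows with the quiver, so it does not give part (1), and their argument still depends on saturation for quivers, taken from \cite{DW1} and \cite[Section 8]{BVW}. Our argument is confined to the quivers of Theorem \ref{thm:main}, but it proves both parts without flags, semi-invariants, or any theorem about quivers.

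Several ingredients are borrowed. Writing a product of Schur functions as one skew Schur function is classical, and Zelevinsky \cite[Proposition 9]{Zel} used it for multiple Littlewood-Richardson coefficients. Gluing two hives obtained in this way is the idea of \cite{CCK}; our boundary labels differ from theirs. The passage from saturation to an algorithm follows \cite{DM, MNS}. Reductions of $K^\beta_\ul$ to a single coefficient were obtained through the Embedding Theorem in \cite{CCK} for $\ell=1$, and by Chindris and Prasad \cite{CP} for $\beta=(1,\dots,1)$. What we believe to be new is Theorem \ref{thm:stair}, together with its use in place of quiver invariant theory.

\section{Background on Schur functions, hives, and moment cones}

\subsection{Schur functions}
The following facts can be found in \cite[Chapter I, Sections 4 and 5]{Mac}. The Schur functions form an orthonormal basis of the ring of symmetric functions, and $c^\gamma_{\alpha,\mu}=\langle s_\gamma,s_\alpha s_\mu\rangle$ vanishes unless $\alpha,\mu\subseteq\gamma$. The skew Schur function $s_{\gamma/\alpha}$ is the generating function of the semistandard tableaux of shape $\gamma/\alpha$, and is zero if $\alpha\not\subseteq\gamma$. For every symmetric function $P$,
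\begin{equation}\label{eq:adjoint}
\langle s_{\gamma/\alpha},P\rangle=\langle s_\gamma,s_\alpha P\rangle .
\end{equation}
For finite sets of variables $\bu$ and $\bv$, Cauchy's formula reads
\begin{equation}\label{eq:cauchy}
\prod_{u\in\bu,\ v\in\bv}(1-uv)^{-1}=\sum_\kappa s_\kappa(\bu)s_\kappa(\bv),
\end{equation}
where $\kappa$ runs over the partitions with at most $\#\bu$ parts. Finally, if $\bu$ is the disjoint union of $\bu_1,\dots,\bu_m$, then
\begin{equation}\label{eq:branch}
P(\bu)=\sum \langle P,s_{\nu(1)}\cdots s_{\nu(m)}\rangle\; s_{\nu(1)}(\bu_1)\cdots s_{\nu(m)}(\bu_m),
\end{equation}
where each $\nu(i)$ runs over the partitions with at most $\#\bu_i$ parts.

We will use one construction repeatedly. Let $\kappa(1),\dots,\kappa(r)$ be finite sequences, in which trailing zeros count as entries, and let $w\ge 0$. Let $\alpha$ consist of $r$ consecutive blocks, the $k$th having the same length as $\kappa(k)$ and all entries equal to $(r-k)w$. Let $\gamma$ be obtained from $\alpha$ by adding $\kappa(k)$ to the $k$th block, for every $k$. We record this by writing
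\[
\gamma/\alpha=[\kappa(1),\dots,\kappa(r)]_w .
\]

\begin{lemma}\label{lem:stack}
Suppose that the $\kappa(k)$ are partitions, that $w$ is an integer, and that $\kappa(2),\dots,\kappa(r)$ have no part larger than $w$. Then $\alpha\subseteq\gamma$ are partitions and $s_{\gamma/\alpha}=s_{\kappa(1)}\cdots s_{\kappa(r)}$.
\end{lemma}

\begin{proof}
The entries of $\gamma$ are at least $(r-k)w$ in block $k$, and at most $(r-k)w$ in all later blocks. Hence $\gamma$ is a partition, and $\gamma/\alpha$ consists of translates of the diagrams of the $\kappa(k)$, no two of which share a row or a column. A semistandard tableau of this shape is an independent choice of one on each piece.
\end{proof}

\subsection{Hives}
Cut an equilateral triangle of side $N$ into unit triangles, and index the vertices by the pairs $(i,j)$ of non-negative integers with $i+j\le N$. A \emph{hive} is a real labeling $h$ of the vertices such that, in each rhombus formed by two adjacent unit triangles, the sum of the labels at the obtuse corners is at least the sum at the acute corners. For $\alpha,\mu,\gamma\in\RR^N$, the \emph{hive polytope} $\hive(\alpha,\mu;\gamma)$ is the set of hives with $h(0,0)=0$ and, for $1\le k\le N$,
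\begin{gather*}
h(k,0)-h(k-1,0)=\alpha_k,\qquad h(0,k)-h(0,k-1)=\gamma_k,\\
h(N-k,k)-h(N-k+1,k-1)=\mu_k .
\end{gather*}
Its labels are bounded in terms of $\alpha,\mu,\gamma$, because the rhombus inequalities give $h(i,j)\le h(i,0)+h(0,j)$ and make $h$ concave along the lines of the grid.

\begin{theorem}[Knutson-Tao \cite{KT}; see also \cite{Buch}]\label{thm:KT}
Let $\alpha,\mu,\gamma$ be partitions with at most $N$ parts.
\begin{enumerate}[\normalfont(1)]
\item The polytope $\hive(\alpha,\mu;\gamma)$ has exactly $c^\gamma_{\alpha,\mu}$ lattice points.
\item If $c^{r\gamma}_{r\alpha,r\mu}>0$ for some integer $r\ge1$, then $c^\gamma_{\alpha,\mu}>0$.
\end{enumerate}
\end{theorem}

\subsection{Moment cones and linear programs}
For a unitary representation $V$ of a compact connected Lie group, the highest weights occurring in $\CC[V]$ form a finitely generated monoid, and the moment cone of $V$ is the convex cone spanned by this monoid \cite[Section 4.1 and Theorem 4.9]{Sj}. For $\prod_x U(\beta(x))$ acting on $\rep(\Q,\beta)$, that cone is $\Delta(\Q,\beta)$. Thus, for rational $\ul$,
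\begin{equation}\label{eq:cone}
\ul\in\Delta(\Q,\beta)\iff r\ul\text{ is integral and }K^\beta_{r\ul}>0\text{ for some integer }r\ge1 .
\end{equation}
This general fact is also used in \cite{CCK}, to see that $\Delta(\Q,\beta)$ is a rational polyhedral cone, and it serves as the definition of the cone in \cite{VW}.

An algorithm is \emph{strongly polynomial} if its number of arithmetic operations and comparisons is polynomial in the number of input numbers, and all intermediate numbers have size polynomial in the size of the input.

\begin{theorem}[Tardos \cite{Tar}]\label{thm:tardos}
The feasibility of a system $A\mathbf z\le\mathbf b$, where $A$ has entries in $\{0,1,-1\}$ and $\mathbf b$ is rational, can be decided in strongly polynomial time.
\end{theorem}

\section{The staircase formula for quiver multiplicities}

The staircase $\rho$ has $n$ corners where boxes can be added. They are so far apart that $f$ boxes cannot connect two of them into a shape other than a disjoint union of Young diagrams, unless a column of more than $d$ boxes is created. Here is the picture for $n=3$.
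\[
\begin{tikzpicture}[scale=.62,>=latex]
\draw[thick,fill=gray!20] (0,0)--(6,0)--(6,-2)--(3,-2)--(3,-4)--(0,-4)--cycle;
\draw[thick] (6,0)--(8.6,0)--(8.6,-.9)--(7.5,-.9)--(7.5,-1.5)--(6,-1.5)--cycle;
\draw[thick] (3,-2)--(5.4,-2)--(5.4,-2.9)--(4,-2.9)--(4,-3.6)--(3,-3.6)--cycle;
\draw[thick] (0,-4)--(2.5,-4)--(2.5,-4.9)--(1.2,-4.9)--(1.2,-5.5)--(0,-5.5)--cycle;
\node at (1.8,-1.5) {$\rho$};
\node at (7.1,-.47) {\footnotesize$\kappa(1)$};
\node at (4.1,-2.47) {\footnotesize$\kappa(2)$};
\node at (1.1,-4.47) {\footnotesize$\kappa(3)$};
\draw[<->] (3,.4)--node[above]{\footnotesize$f$}(6,.4);
\draw[<->] (-.4,-2)--node[left]{\footnotesize$d$}(-.4,-4);
\end{tikzpicture}
\]

\begin{proof}[Proof of Theorem \ref{thm:stair}]
For a diagonal element $g\in\GL(\beta)$, let $\bu_i$ be the diagonal entries of $g(x_i)$ and $\bv_j$ those of $g(y_j)^{-1}$, regarded as variables. Let $\bu$ be the union of the $\bu_i$ and $\bv$ the union of the $\bv_j$, so that $\#\bu=d$. Among the coordinate functions on $\rep(\Q,\beta)$, each weight $uv$ with $u\in\bu$ and $v\in\bv$ occurs $n$ times. So the character of $\CC[\rep(\Q,\beta)]$ is $\prod_{u,v}(1-uv)^{-n}$. The irreducible module of highest weight $\ul$ has character
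\begin{equation}\label{eq:irr}
\prod_{i=1}^m s_{\lambda(x_i)}(\bu_i)\prod_{j=1}^\ell s_{\lambda(y_j)}(\bv_j),
\end{equation}
which has degree $f$ in $\bu$. Therefore $K^\beta_\ul$ is the coefficient of \eqref{eq:irr} when the part $\chi$ of $\prod_{u,v}(1-uv)^{-n}$ of degree $f$ in $\bu$ is expanded in irreducible characters. By \eqref{eq:cauchy},
\[
\chi=\sum_{\kappa(1),\dots,\kappa(n)}\ \prod_{k=1}^n s_{\kappa(k)}(\bu)\,s_{\kappa(k)}(\bv),
\]
summed over the $n$-tuples of partitions of total size $f$, each written with $d$ entries.

No $\kappa(k)$ has a part larger than $f$. By Lemma \ref{lem:stack}, $[\kappa(1),\dots,\kappa(n)]_f=\mu/\rho$ for a partition $\mu$, and $s_{\mu/\rho}=\prod_k s_{\kappa(k)}$. Conversely, let $\mu\supseteq\rho$ be a partition of size $|\rho|+f$. If $\mu$ has at most $nd$ parts, then it comes from exactly one tuple: since $\rho$ is constant on each of its $n$ blocks, the blocks of $\mu-\rho$ are partitions. If $\mu$ has more than $nd$ parts, then the first column of $\mu/\rho$ has more than $d$ boxes, so $s_{\mu/\rho}(\bu)=0$. Hence
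\[
\chi=\sum_{|\mu|=|\rho|+f}s_{\mu/\rho}(\bu)\,s_{\mu/\rho}(\bv).
\]
Put $F=\prod_i s_{\lambda(x_i)}$ and $G=\prod_j s_{\lambda(y_j)}$, both of degree $f$. Extracting the coefficient of \eqref{eq:irr} by means of \eqref{eq:branch}, and then using \eqref{eq:adjoint}, we get
\[
K^\beta_\ul=\sum_\mu\langle s_{\mu/\rho},F\rangle\langle s_{\mu/\rho},G\rangle
=\sum_\mu\langle s_\mu,s_\rho F\rangle\langle s_\mu,s_\rho G\rangle
=\langle s_\rho F,s_\rho G\rangle.\qedhere
\]
\end{proof}

\begin{example}
Take $m=\ell=1$, $n=2$, $\beta=(2,2)$, and $\lambda(x_1)=\lambda(y_1)=(1,1)$. Then $\rho=(2,2,0,0)$ and $s_{(2,2)}s_{(1,1)}=s_{(3,3)}+s_{(3,2,1)}+s_{(2,2,1,1)}$, so $K^\beta_\ul=3$. This matches the three coefficients of $\det(W_1+tW_2)$, for a pair of $2\times2$ matrices $W_1,W_2$.
\end{example}

\section{Two hives and one Littlewood-Richardson coefficient}

\subsection{The polytope $\p_\ul$}
For admissible $\ul$, define sequences $\alpha,\gamma,\alpha',\gamma'$ by
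\[
\gamma/\alpha=[\rho,\lambda(x_1),\dots,\lambda(x_m)]_f,\qquad
\gamma'/\alpha'=[\rho,\lambda(y_1),\dots,\lambda(y_\ell)]_f .
\]
Here $\rho$ is written with $nd$ entries and each $\lambda(x)$ with $\beta(x)$ entries. When needed, we pad these four sequences with zeros to the common length $N=nd+\max(d,e)$. Since $f$ is a linear form in $\ul$, so is each of their entries.

\begin{definition}\label{def:poly}
The polytope $\p_\ul$ is the set of triples $(\mu,h,h')$ with $\mu\in\RR^N$ and
\[
\mu_1\ge\dots\ge\mu_N\ge0,\qquad h\in\hive(\alpha,\mu;\gamma),\qquad h'\in\hive(\alpha',\mu;\gamma').
\]
\end{definition}

In other words, two hives are glued along a side whose edge labels $\mu$ are free to vary, while the four outer sides are prescribed by $\ul$:
\[
\begin{tikzpicture}[scale=.75,>=latex]
\coordinate (O) at (-2.6,0);
\coordinate (P) at (2.6,0);
\coordinate (A) at (0,1.5);
\coordinate (B) at (0,-1.5);
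\draw[thick,->] (O)--node[above left]{$\alpha$}(A);
\draw[thick,->] (O)--node[below left]{$\gamma$}(B);
\draw[thick,->] (P)--node[above right]{$\alpha'$}(A);
\draw[thick,->] (P)--node[below right]{$\gamma'$}(B);
\draw[thick,dashed,->] (A)--node[right]{$\mu$}(B);
\node at (-1.2,0) {$h$};
\node at (1.4,0) {$h'$};
\end{tikzpicture}
\]
The set $\p_\ul$ is bounded, because $\mu\ge0$ and $|\mu|=|\gamma|-|\alpha|$. It is defined by $O(N^2)$ linear constraints in $O(N^2)$ unknowns, with coefficients in $\{0,1,-1\}$ that do not depend on $\ul$ and right-hand sides that are linear forms in $\ul$. In particular, $\p_{r\ul}=r\p_\ul$ for all integers $r\ge1$.

\begin{prop}\label{prop:count}
If $\ul$ is integral and admissible, then $\p_\ul$ has exactly $K^\beta_\ul$ lattice points.
\end{prop}

\begin{proof}
No $\lambda(x_i)$ or $\lambda(y_j)$ has a part larger than $f$. By Theorem \ref{thm:stair} and Lemma \ref{lem:stack},
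\[
K^\beta_\ul=\langle s_{\gamma/\alpha},s_{\gamma'/\alpha'}\rangle=\sum_\mu c^{\gamma}_{\alpha,\mu}\,c^{\gamma'}_{\alpha',\mu}.
\]
Only partitions $\mu\subseteq\gamma$ contribute, and these have at most $N$ parts. By Theorem \ref{thm:KT}(1), the term indexed by $\mu$ counts the lattice points of $\p_\ul$ with first component $\mu$.
\end{proof}

\subsection{Saturation}
Define two more sequences, whose entries are again linear forms in $\ul$, by
\[
\gamma''/\alpha''=[\alpha,\rho,\lambda(y_1),\dots,\lambda(y_\ell)]_{nf}.
\]

\begin{prop}\label{prop:single}
If $\ul$ is integral and admissible, then $K^\beta_\ul=c^{\gamma''}_{\alpha'',\gamma}$. Consequently, if $K^\beta_{r\ul}>0$ for some integer $r\ge1$, then $K^\beta_\ul>0$.
\end{prop}

\begin{proof}
Neither $\rho$ nor any $\lambda(y_j)$ has a part larger than $nf$. With $G=\prod_j s_{\lambda(y_j)}$, Theorem \ref{thm:stair}, Lemma \ref{lem:stack}, and \eqref{eq:adjoint} give
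\[
K^\beta_\ul=\langle s_{\gamma/\alpha},s_\rho G\rangle=\langle s_\gamma,s_\alpha s_\rho G\rangle=\langle s_\gamma,s_{\gamma''/\alpha''}\rangle=c^{\gamma''}_{\alpha'',\gamma}.
\]
Replacing $\ul$ by $r\ul$ multiplies $\gamma,\alpha'',\gamma''$ by $r$, so the second claim follows from Theorem \ref{thm:KT}(2).
\end{proof}

\section{The membership problem and the proof of Theorem \ref{thm:main}}

As in \cite{VW}, the input consists of the list of arrows of $\Q$ and the $d+e$ entries of $\ul$. Thus $N$ is polynomial in the number of input numbers.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Part (1) is Proposition \ref{prop:count}.

For part (2), a rational tuple that is not admissible lies outside $\Delta(\Q,\beta)$ and can be rejected at once. So let $\ul$ be admissible. The rational polytope $\p_\ul$ is non-empty exactly when it has a rational point, that is, when $r\p_\ul=\p_{r\ul}$ has a lattice point for some integer $r\ge1$ with $r\ul$ integral. By Proposition \ref{prop:count} and \eqref{eq:cone}, it follows that
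\[
\p_\ul\ne\emptyset\iff K^\beta_{r\ul}>0\text{ for some such }r\iff\ul\in\Delta(\Q,\beta).
\]
When $\ul$ is integral, Proposition \ref{prop:single} shows that these conditions are also equivalent to $K^\beta_\ul>0$. Both questions therefore amount to the feasibility of the system in Definition \ref{def:poly}. This system has $O(N^2)$ constraints with coefficients in $\{0,1,-1\}$, and its right-hand sides are computed from $\ul$ with $O(N)$ arithmetic operations on numbers of polynomial size. Theorem \ref{thm:tardos} decides its feasibility in strongly polynomial time.
\end{proof}

\begin{remark}
Part (2) remains true if $n$ is given as a single number, because $n$ may be replaced by $\min(n,de)$. Indeed, view $W$ as an $n$-tuple of $e\times d$ block matrices $W_k$. The matrices in \eqref{eq:moment} are the diagonal blocks of $\sum_kW_k^*W_k$ and $\sum_kW_kW_k^*$. These sums do not change under $W_k\mapsto\sum_tU_{kt}W_t$ with $U$ unitary, and $U$ can be chosen to make $W_k=0$ for all $k>de$. So $\Delta(\Q,\beta)$, and with it the positivity of $K^\beta_\ul$, is the same for all $n\ge de$.
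\end{remark}

\begin{remark}
The authors of \cite[Section 2]{CCK} raise the possibility of a membership test resembling the max-flow algorithm of B\"urgisser and Ikenmeyer \cite{BI}. By Proposition \ref{prop:single}, that algorithm applies without change to $c^{\gamma''}_{\alpha'',\gamma}$. This gives a combinatorial polynomial time test for membership in $\Delta(\Q,\beta)$. We do not claim that this second test is strongly polynomial.
\end{remark}

\end{document}
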